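\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The isoperimetric inequality for hyperk\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We solve the isoperimetric problem for symplectic area on hyperk\"ahler
cones with an isolated singularity. The sharp inequality is
$4\pi |a| \leq m L^2$, where $m$ is the largest order of a stabilizer of
the Reeb circle action. Unless the cone is Euclidean space, the only
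extremal curves are the Reeb orbits of smallest period.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
A {\em hyperk\"ahler cone} is a manifold $C = \R_{>0} \times S$ with a metric
$dr^2 + r^2 g_S$, where (i) $(S,g_S)$ is a compact connected Riemannian
manifold, called the {\em link}, and (ii) $C$ carries parallel orthogonal
complex structures $I,J,K$ with $IJ=K$. We identify $S$ with $\{r=1\}$ and put
$E = r\partial_r$. The {\em Reeb field} is $\xi = IE$; we write $\phi_s$ for
its flow and $\eta = \la \xi, \cdot \ra$ for the dual form. The
{\em symplectic area} of a piecewise smooth closed curve $c$ in $C$ is
$a(c) = \frac12 \int_c \eta$.
\end{definition}

The form $\frac12 d\eta$ is the K\"ahler form of $I$, which explains the last
term. The links are the compact $3$-Sasakian manifolds. They are Einstein, with
the Ricci curvature of the unit sphere, and the fields $IE, JE, KE$ generate a
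locally free isometric action of ${\rm Sp}(1)$ (see Chapter 13 of \cite{BG}).
In particular $\phi_s$ is an action of $\R/2\pi\Z$ with finite stabilizers, and
its orbits in $S$ are unit speed geodesics. Throughout, $m$ is the largest order
of a stabilizer of this action, so that $T = 2\pi/m$ is the smallest period of a
Reeb orbit.

By a theorem of Odaka (Corollary 1.3 of \cite{O}, which builds on \cite{NO} and
\cite{XZ}), every isolated symplectic singularity is the vertex of a
hyperk\"ahler cone. The integer $m$ can then be read from the grading of the
coordinate ring, with no knowledge of the metric. For instance, if a finite
group $\Gamma \subset {\rm Sp}(n)$ acts freely on $\C^{2n} \setminus \{0\}$, then
for the quotient $m$ is the largest order of an element of $\Gamma$. For the
minimal nilpotent orbit of a simple Lie algebra, $m=2$. For the reduction of
$T^*\C^{n+1}$ by a circle with pairwise coprime weights
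$0 < w_0 \leq \cdots \leq w_n$ (see \cite{BGM}), one has $m = w_{n-1} + w_n$.

The isoperimetric problem asks for the largest symplectic area of a closed curve
$c$ of given length $L(c)$. In Euclidean space the answer is
$4\pi |a(c)| \leq L(c)^2$, by the Fourier series argument of Hurwitz \cite{H},
which extends to flat quotients. In curved spaces, Brendle's sharp inequality for
minimal submanifolds \cite{B} assumes non-negative sectional curvature, and a
hyperk\"ahler cone with this property is flat. A related question is how long the
Reeb geodesics remain minimizing. The general results on Killing fields of
constant length \cite{BN} reach only the injectivity radius. We know of no earlier
answer to either question for general hyperk\"ahler cones, nor of a published
conjecture predicting one.

Our main result answers both. We write $d$ for the distance in $S$.

\begin{theorem}\label{main}
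Let $C$ be a hyperk\"ahler cone with link $S$. Then

(i) Every piecewise smooth closed curve $c$ in $C$ satisfies
\[ 4\pi\, |a(c)| \leq m\, L(c)^2. \]

(ii) For $0 \leq s \leq T$, we have
$\min_{x \in S} d(x, \phi_s x) = \min(s, T-s)$. In particular, all Reeb arcs of
length at most $T/2$ are minimizing.

Assume moreover that $S$ is not isometric to the unit sphere. Then

(iii) A non-constant curve gives equality in (i) if and only if it runs once,
monotonically, around a Reeb orbit of period $T$.

(iv) If $x \in S$ is fixed by $\phi_T$, then $e^{2\pi i/m}$ is not an eigenvalue
of $d\phi_T$ on $(T_xC, I)$.

(v) Every Reeb orbit of period $T$ is a closed geodesic of $S$ of Morse index
zero.
\end{theorem}

By Stokes' formula, (i) implies that a compact holomorphic curve in $C$ with
area $A$ and boundary length $L$ satisfies $4\pi A \leq m L^2$. The annuli
swept out by the dilates of an orbit of period $T$ show that this constant is
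sharp. We prove nothing about minimal surfaces which are not holomorphic.

The compactness of $S$ cannot be dropped. The nilpotent cone of
$\mathfrak{sl}_3$ is the quotient of the minimal orbit closure of $G_2$ by $\Z/3$
(see \cite{BK}). All Reeb orbits in its smooth locus have period $\pi$, which
would give $m=2$. But it has transverse singularities $\C^2/(\Z/3)$, and for small
circles around them the ratio $4\pi|a|/L^2$ tends to $3$.

The proof uses geodesics invariant under an isometry, in the sense of Grove
\cite{G}. We add up their second variations in three quaternionic directions, so
that the unknown curvature terms cancel. This kind of averaging goes back to
Lawson and Simons \cite{LS} and, for closed geodesics of K3 surfaces, to
Bourguignon and Yau \cite{BY}. In our situation the isometry rotates $J$ and $K$,
so the test fields must be twisted, and the sum has a useful sign only for
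geodesics longer than the Reeb arc with the same ends. We obtain such geodesics by
perturbing the first cut point along the Reeb flow, in a variant of Klingenberg's
argument \cite{K}.

As an application, we compute the minimal displacement of any automorphism of $S$.
It follows that the shortest length in any non-trivial free homotopy class is
attained by a Reeb orbit.

\section{Proof of Theorem \ref{main}}

Let $D$ be the Levi-Civita connection of $C$ and $R$ its curvature tensor. We have
$D_v E = v$ for all $v$. Hence $\la R(\cdot,\cdot)\cdot,\cdot \ra$ vanishes as soon
as one of its arguments lies in the span of $E, IE, JE, KE$. Given a tangent vector
$X$, put $\kappa(V) = \la R(V,X)X, V \ra$. We recall the classical identity
\begin{equation}\label{trace}
\kappa(IX) + \kappa(JX) + \kappa(KX) = 0 .
\end{equation}
Indeed $R(IX,X) = R(JIX,JX) = R(JX,KX)$, so
$\kappa(IX) = -\la R(JX,KX)IX, X\ra$. The other two terms are obtained by cyclic
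permutation, and \eqref{trace} is the first Bianchi identity.

Since $D_v \xi = Iv$, the map $d\phi_s$ is the parallel transport along the Reeb
orbit followed by $e^{sI} = \cos s + (\sin s) I$. Therefore
\begin{equation}\label{rot}
d\phi_s \circ I = I \circ d\phi_s, \qquad
d\phi_s \circ J = e^{2sI} J \circ d\phi_s .
\end{equation}
An {\em automorphism} will be an isometry of $C$ which preserves $r, I, J$ and $K$.
It commutes with $\phi_s$.

Let $\gamma: [0,\ell] \to S$ be a unit speed geodesic of $S$, and $X = \gamma'$.
We also write $D$ for the covariant derivative of $C$ along $\gamma$, so that
$DE = X$ and $DX = -E$. Call a field $V$ along $\gamma$ {\em normal} if it is
orthogonal to $E$ and $X$. In this case $DV$ is also the covariant derivative of
$V$ in $S$. By the Gauss equation, the index form of $\gamma$ is given on normal
fields by
\begin{equation}\label{index}
Q(V) = \int_0^\ell \bigl( |DV|^2 - |V|^2 - \kappa(V) \bigr)\, du .
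\end{equation}
For an isometry $g$ of $S$, we say that $\gamma$ is a {\em $g$-geodesic} if
$\gamma(\ell) = g\gamma(0)$ and $X(\ell) = dg\, X(0)$. It is {\em stable} if
$Q(V) \geq 0$ for all normal $V$ such that $V(\ell) = dg\, V(0)$. Consider the
piecewise smooth paths $y: [0,1] \to S$ with $y(1) = g\,y(0)$. By the variation
formulas, a non-constant local minimum of the energy $\int_0^1 |y'|^2$ among such
paths is a stable $g$-geodesic, traversed at constant speed.

\begin{proposition}\label{key}
Let $h$ be an automorphism, $0 < s < \pi$, and $g = h \phi_s$. If $\gamma$ is a
stable $g$-geodesic of length $\ell > s$, then $\gamma' = -\xi$.
\end{proposition}

\begin{proof}
The functions $\mu = \la X, IE \ra$, $\mu_J = \la X, JE \ra$ and
$\mu_K = \la X, KE \ra$ are constant along $\gamma$. The map $dg$ sends $E(0), X(0)$
to $E(\ell), X(\ell)$. By \eqref{rot}, the vector $(\mu_J, \mu_K)$ is then fixed by a
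rotation of angle $2s$. As $0 < 2s < 2\pi$, we get $\mu_J = \mu_K = 0$.

Put $Z = E - IX$. Then $DZ = X + IE = IZ$ and $|Z|^2 = 2 + 2\mu$. Also
\[ JZ = JE + KX, \qquad KZ = KE - JX, \]
and these two fields are normal because $\mu_J = \mu_K = 0$. Consider the three
normal fields
\[ V_1 = IX + \mu E, \qquad V_2 = e^{(2su/\ell) I} JZ, \qquad V_3 = I V_2, \]
where $u \in [0,\ell]$ is the parameter of $\gamma$. By \eqref{rot}, each of them
satisfies $V_j(\ell) = dg\, V_j(0)$.

We have $DV_1 = \mu X - IE$, hence $|DV_1|^2 = 1 - \mu^2 = |V_1|^2$. Next,
$D(JZ) = JIZ = -IJZ$. Thus for $j = 2,3$,
\[ DV_j = \Bigl( \frac{2s}{\ell} - 1 \Bigr) I V_j, \qquad |V_j|^2 = 2 + 2\mu . \]
As for the curvature terms, $\kappa(V_1) = \kappa(IX)$, and since $(V_2,V_3)$ is
obtained from $(JZ,KZ)$ by a rotation,
\[ \kappa(V_2) + \kappa(V_3) = \kappa(JZ) + \kappa(KZ) = \kappa(KX) + \kappa(JX). \]
By \eqref{trace}, the three curvature terms add up to zero. So \eqref{index} gives
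\[ \sum_{j=1}^3 Q(V_j)
 = 2\ell\, (2+2\mu) \Bigl( \Bigl( \frac{2s}{\ell} - 1 \Bigr)^2 - 1 \Bigr)
 = \frac{16\, s\, (s - \ell)}{\ell}\, (1+\mu). \]
The left side is non-negative by stability, while $s < \ell$. Hence $\mu \leq -1$.
Since $X$ and $\xi$ are unit vectors, this means $X = -\xi$.
\end{proof}

We call the geodesics with $\gamma' = \xi$ {\em forward arcs}, and those with
$\gamma' = -\xi$ {\em backward arcs}. For $x \in S$, let $H_x \subset T_xC$ be the
orthogonal of $E$ and $\xi$; it is a non-zero complex vector space for $I$. Given
$\tau > 0$, we say that $x$ is {\em $\tau$-admissible} if $\phi_\tau x = x$ and
$d\phi_\tau$ has no eigenvalue $e^{i\beta}$ on $H_x$ with $0 < \beta \leq \tau$.
This forces $\tau < 2\pi$. Note that $\phi_\tau$ has a fixed point only if
$\tau \in \frac{2\pi}{m!}\Z$. It then has finite order, so the $\tau$-admissible
points form a union of connected components of its fixed manifold.

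\begin{lemma}\label{back}
Let $s, \ell > 0$ and $\tau = s + \ell$. The backward arc $\gamma$ of length $\ell$
starting at $x$ is a $\phi_s$-geodesic if and only if $\phi_\tau x = x$. In this case:

(a) If $\ell > s$ and $\gamma$ is stable, then $x$ is $\tau$-admissible.

(b) If $\ell = s$ and $x$ is $\tau$-admissible, then every $\phi_s$-geodesic whose
length and initial velocity are close enough to those of $\gamma$ is a backward arc
of length $s$ starting at a $\tau$-admissible point.
\end{lemma}

\begin{proof}
The first assertion is clear. The normal fields along $\gamma$ are the
$V(u) = d\phi_{-u}\, w(u)$ with $w(u) \in H_x$. We have
$DV = d\phi_{-u}(w' - Iw)$, and the condition $V(\ell) = d\phi_s V(0)$ reads
$w(\ell) = d\phi_\tau\, w(0)$. Since $X = -IE$, the curvature of $C$ does not
contribute to the index form or to the Jacobi equation.

If $v \in H_x$ satisfies $d\phi_\tau v = e^{\beta I} v$ with $\beta \in \R$, then
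$w(u) = e^{(\beta u/\ell) I} v$ satisfies the boundary condition, and
\begin{equation}\label{mode}
Q(V) = \frac{\beta (\beta - 2\ell)}{\ell}\, |v|^2 .
\end{equation}
So stability excludes all $\beta \in (0, 2\ell)$. When $\ell > s$ we have
$2\ell > \tau$, which proves (a).

For (b), let $G: TS \to TS$ be the geodesic flow at time $1$ followed by
$d\phi_{-s}$. The $\phi_s$-geodesics, parametrized by $[0,1]$, correspond to the
non-zero fixed points of $G$. These contain the submanifold
$B = \{ -s\,\xi_y \mid y \in S, \ \phi_\tau y = y \}$. The kernel of $dG - 1$ at
$-s\,\xi_x$ is the space of Jacobi fields along $\gamma$ whose value and derivative
at $\ell$ are the images under $d\phi_s$ of those at $0$.

The tangential fields of this kind are the constant multiples of $X$. For normal
fields, the Jacobi equation $D^2V + V = 0$ becomes $w'' = 2Iw'$, and the boundary
conditions are $w(\ell) = d\phi_\tau\, w(0)$ and $w'(\ell) = d\phi_\tau\, w'(0)$. Thus
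$d\phi_\tau\, w'(0) = e^{2\ell I} w'(0) = e^{\tau I} w'(0)$. By admissibility
$w'(0) = 0$, so $w$ is a constant vector fixed by $d\phi_\tau$. Hence the kernel of
$dG - 1$ has the same dimension as $B$ at this point. By the implicit function
theorem, the nearby fixed points of $G$ lie on a submanifold of that dimension,
which must coincide locally with $B$.
\end{proof}

We can now prove Theorem \ref{main}. The set of $s \geq 0$ such that
$d(x, \phi_s x) = s$ for all $x \in S$ is a closed interval $[0, s_0]$, and $s_0$ is
at least the injectivity radius of $S$. A point of period $T$ satisfies
$d(x, \phi_s x) \leq T - s$ for $s \leq T$, so
\[ 0 < s_0 \leq T/2 \leq \pi . \]
The main point is that $s_0 = T/2$. This is clear if $s_0 = \pi$; in that case $S$
has diameter at least $\pi$, so it is the unit sphere by the theorems of Myers and
Cheng \cite{C}. We therefore assume $s_0 < \pi$ until further notice.

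Fix an integer $k \geq 2$ such that $\pi/k$ is less than the injectivity radius. On
the compact manifold $S^k$, consider the continuous functions
\[ {\mathcal E}_s(x_0, \ldots, x_{k-1}) = k \sum_{i=0}^{k-1} d(x_i, x_{i+1})^2,
 \qquad \text{where } x_k := \phi_s x_0 . \]
A path $y: [0,1] \to S$ with $y(1) = \phi_s y(0)$ has energy at least
${\mathcal E}_s(y(0), y(1/k), \ldots)$, with equality when its $k$ pieces are
minimizing geodesics of constant speed. So a local minimum of ${\mathcal E}_s$ with
value $\ell^2 > 0$ consists of equally spaced points on a stable $\phi_s$-geodesic of
length $\ell$. We identify a geodesic of length at most $\pi$ with the corresponding
point of $S^k$. By the choice of $k$, this point determines the length and the
initial velocity continuously.

The minimum of ${\mathcal E}_{s_0}$ is $s_0^2$. It is attained on the compact set $M$
of all minimizing geodesics which join some $x \in S$ to $\phi_{s_0} x$. Let
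$F \subset M$ be the compact subset of forward arcs.

We claim that $M \setminus F$ is compact and non-empty. Every plane tangent to $S$
and containing $\xi$ has curvature $1$, so a forward arc of length $s_0 < \pi$ has no
conjugate points. Hence the map $(x,v) \mapsto (x, \exp_x v)$ is injective near each
point $(x, s_0 \xi_x)$ of $TS$. In other words:

$(*)$ {\em If $s_j \to s_0$ and geodesics $\gamma_j$ from $x_j$ to $\phi_{s_j} x_j$
converge to an element of $F$, then $\gamma_j$ is the forward arc of length $s_j$
for large $j$.}

Taking $s_j = s_0$, we see that $M \setminus F$ is closed. Next, choose $s_j > s_0$
tending to $s_0$, and $x_j$ with $d(x_j, \phi_{s_j} x_j) < s_j$. After passing to a
subsequence, minimizing geodesics from $x_j$ to $\phi_{s_j} x_j$ converge to an
element of $M$. By $(*)$ it is not in $F$, and the claim follows.

Let $M_1 \subset M \setminus F$ be the set of backward arcs of length $s_0$ which
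start at a $2s_0$-admissible point. It is compact, and it is open in $M$ by Lemma
\ref{back}(b). So $M_2 = M \setminus (F \cup M_1)$ is compact. We now show that
\begin{equation}\label{M}
M = F \cup M_1 .
\end{equation}

Suppose that $M_2 \neq \emptyset$. Choose a compact neighbourhood $U$ of $M_2$ in
$S^k$ which is disjoint from $F \cup M_1$. On the boundary of $U$ we have
${\mathcal E}_{s_0} > s_0^2$. Hence, for $s < s_0$ close to $s_0$, the minimum of
${\mathcal E}_s$ on $U$ is attained at an interior point. This gives a stable
$\phi_s$-geodesic $\gamma_s \in U$, whose length $\ell_s$ tends to $s_0$ as
$s \to s_0$.

As $s < s_0$, the forward arc of length $s$ from any point extends to a longer
minimizing geodesic. It is therefore the only minimizing geodesic between its ends.
For $s$ close to $s_0$ these forward arcs lie outside $U$, so $\ell_s > s$. By
Proposition \ref{key}, $\gamma_s$ is a backward arc, and by Lemma \ref{back}(a) it
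starts at an $(s + \ell_s)$-admissible point. The numbers $s + \ell_s$ lie in the
discrete set $\frac{2\pi}{m!}\Z$ and tend to $2 s_0$, so they are eventually equal
to $2 s_0$. Any limit point of the $\gamma_s$ then lies in $M_1 \cap U$, which is
empty. This contradiction proves \eqref{M}.

In particular $M_1 \neq \emptyset$, so $\phi_{2s_0}$ has a fixed point and
$T \leq 2 s_0$. Thus $s_0 = T/2$. If $\phi_T x = x$, the backward arc of length $s_0$
from $x$ lies in $M \setminus F = M_1$. So $x$ is $T$-admissible, and $T < 2\pi$.
Since $d\phi_T$ fixes $E$ and $\xi$, this proves (iv).

For (v), view the orbit of such a point $x$ as a backward arc with $\ell = T$ and
$s = 0$. The computation in Lemma \ref{back} still applies. A periodic normal field
has an orthogonal Fourier expansion $w(u) = \sum_\beta e^{(\beta u/T) I} v_\beta$,
where $v_\beta \in H_x$ and $d\phi_T v_\beta = e^{\beta I} v_\beta$. Here
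$\beta \in T\Z$ because $\phi_T^m$ is the identity, and $v_T = 0$ by (iv). By
\eqref{mode},
\[ Q(V) = \frac1T \sum_\beta \beta (\beta - 2T)\, |v_\beta|^2 \geq 0, \]
which proves (v).

We now drop the assumption $s_0 < \pi$; the equality $s_0 = T/2$ holds in all cases.
It gives (ii) for $s \leq T/2$. For $T/2 \leq s \leq T$, the triangle inequality
gives $d(x, \phi_s x) \geq T/2 - (s - T/2) = T - s$, with equality at the points of
period $T$. This proves (ii).

To prove (i), let $c: [0,1] \to C$ be a closed curve with constant speed $L$,
oriented so that $a(c) \leq 0$. Put $s = T/2$ and $\tilde c(u) = \phi_{su}(c(u))$. Then
\begin{equation}\label{twist}
\int_0^1 |\tilde c\,'|^2 = \int_0^1 |c' + s \xi|^2
 = L^2 + 2T a(c) + s^2 \int_0^1 r^2 .
\end{equation}
Write $\tilde c(u) = (r(u), y(u))$. We have $r(1) = r(0)$ and $y(1) = \phi_s y(0)$,
so by (ii) the length $\lambda$ of $y$ is at least $s$. Define a Lipschitz path in
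$\C$ by
\[ z(u) = r(u)\, e^{i\theta(u)}, \qquad
 \theta(u) = \frac{s}{\lambda} \int_0^u |y'| . \]
Since $z(1) = e^{is} z(0)$, we can expand
$z(u) = \sum_{j \in \Z} z_j\, e^{i(s + 2\pi j)u}$. As $s \leq \pi$, we have
$|s + 2\pi j| \geq s$ for all $j$. Hence
\begin{equation}\label{wirt}
\int_0^1 |\tilde c\,'|^2 \geq \int_0^1 \bigl( r'^2 + r^2 \theta'^2 \bigr)
 = \int_0^1 |z'|^2 \geq s^2 \int_0^1 r^2 .
\end{equation}
Comparing with \eqref{twist}, we obtain $2T |a(c)| \leq L^2$, which is (i).

Finally, suppose that $S$ is not the unit sphere, so that $s < \pi$, and that $c$
gives equality. The first inequality in \eqref{wirt} forces $\lambda = s$, and the
second forces $z(u) = z_0 e^{isu}$. So $r$ is constant, and $y$ is a minimizing
geodesic of constant speed from $y(0)$ to $\phi_s y(0)$. By \eqref{M}, it is a
forward or a backward arc. In the first case $c$ is constant. In the second case
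$c(u) = \phi_{-Tu}\, c(0)$, so $c$ runs once around an orbit of period $T$.
Conversely, such an orbit at radius $r$ has $L = Tr$ and $|a| = Tr^2/2$, and gives
equality. This proves (iii) and completes the proof of Theorem \ref{main}.

\section{An application}

The {\em minimal displacement} of an automorphism $h$ is
$\delta(h) = \min_{x \in S} d(x, hx)$. If $S$ is the unit sphere, then $h$ is linear
and $\delta(h)$ is the smallest $t \geq 0$ such that $e^{it}$ is an eigenvalue of $h$.
The same formula holds for every compact $3$-Sasakian manifold, so that $\delta(h)$
depends only on $h$ and on the circle action.

\begin{theorem}\label{disp}
For every automorphism $h$ of a hyperk\"ahler cone,
\[ \delta(h) = \min \{ t \geq 0 \mid hx = \phi_t x \text{ for some } x \in S \}. \]
\end{theorem}

\begin{proof}
Put $\delta = \delta(h) = \delta(h^{-1})$. If $hx = \phi_t x$ with $t \geq 0$, then
$\delta \leq t$. It remains to find $x$ with $hx = \phi_\delta x$, and we may assume
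$\delta > 0$. By Myers' theorem, $\delta \leq \pi$.

Let $0 < s < \delta/2$ and $g = h^{-1} \phi_s$. Choose a point $x_s$ where
$d(x, gx)$ attains its minimum $\ell_s$. By the triangle inequality
$|\ell_s - \delta| \leq s$, so $\ell_s > s$. A minimizing geodesic from $x_s$ to
$g x_s$ has the least energy among all paths $y$ with $y(1) = g\, y(0)$. It is
therefore a stable $g$-geodesic, and by Proposition \ref{key} it is a backward arc.
Thus $h^{-1} \phi_s x_s = \phi_{-\ell_s} x_s$, that is,
$h x_s = \phi_{s + \ell_s} x_s$. Any limit point $x$ of the $x_s$ as $s \to 0$
satisfies $hx = \phi_\delta x$.
\end{proof}

\begin{corollary}
In a compact $3$-Sasakian manifold, the minimal length of the loops in any
non-trivial free homotopy class is attained by a closed Reeb orbit, possibly
multiply covered. In particular, it is a rational multiple of $\pi$, and it is at
least $2\pi/m$.
\end{corollary}

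\begin{proof}
The universal cover is compact by Myers' theorem, and the deck transformations are
automorphisms of its cone. A free homotopy class corresponds to the conjugacy class
of a deck transformation $h$, and its minimal length is $\delta(h)$. The Reeb arc
from $x$ to $hx$ given by Theorem \ref{disp} projects to a closed Reeb orbit of this
length in the given class.
\end{proof}

\end{document}
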